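\documentclass{amsart}
\usepackage{amssymb,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\cS}{\mathcal S}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}\newcommand{\cI}{\mathcal I}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}\newcommand{\bO}{\mathbf O}
\newcommand{\bF}{\mathbf F}\newcommand{\bM}{\mathbf M}
\newcommand{\bG}{\mathbf G}\newcommand{\bD}{\mathbf D}
\newcommand{\p}{\partial}\newcommand{\ar}{\mathfrak r}
\newcommand{\hf}{\frac12}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
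\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1:} (\emph{#2})}

\begin{document}

\title[Peeling with no rate of flatness]{Conformal Energy and Peeling on Radiating Spacetimes with No Rate of Asymptotic Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the conformal energy and peeling estimates of Oliver and Sterbenz to spacetimes which approach Minkowski space at no prescribed rate. The only obstruction is a transport equation along one light cone. For long range metrics no optical function or symmetry has to be assumed. On $\mathbb R^{1+3}$ waves decay like $1/t$ exactly when the area radius of the cone is bounded below by a multiple of $r$, and the Dini condition is the optimal size condition which ensures this.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how flat a spacetime must be at infinity for local energy decay to imply the peeling estimate
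\begin{equation}\label{peel}
|\phi|\lesssim \langle t+r\rangle^{-1}\langle t-r\rangle^{-\hf}
\end{equation}
for scalar waves with finite higher order conformal energy. Oliver and Sterbenz \cite{OS} proved \eqref{peel} under two asymptotic hypotheses. Every component of the metric converges to its Minkowski value at a dyadically summable rate, and there is an approximate optical function $u$ for which the components $g^{u\alpha}$ converge faster by definite powers. They verified the second hypothesis for long range metrics which are spherically symmetric to leading order, and left the general case open \cite[Remark 1.5]{OS}. (Numbered references to \cite{OS} are to its arXiv version.)

Our first aim is to remove the rate of convergence. Without any rate, \eqref{peel} remains true away from the light cone, and near the cone the solution obeys an explicit transport equation up to an error of the expected size. If the coefficients of this one equation are summable, the full estimate follows.

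Our second aim is to settle the long range case. Every such metric belongs to our class. We determine the exact amplitude of waves along the cone, and show that \eqref{peel} holds under the Dini condition and under no weaker size condition.

\subsection{Notation and Metric Assumptions}

Let $\mathcal K\subset\mathbb R^3$ be compact, possibly empty, with smooth boundary and connected complement. Let $g$ be a Lorentzian metric on $[0,\infty)\times(\mathbb R^3\setminus\mathcal K)$ with $-C<g^{00}<-c$, and let $\eta$ be the Minkowski metric. Functions are real and smooth up to the boundary, where no condition is imposed. Fix a large $R_0$ and a smooth function $r(x)\ge1$ equal to $|x|$ for $|x|\ge R_0$. Set
\[
u=t-r,\quad v=t+r,\quad \tau_-=\langle u\rangle,\quad \tau_+=\langle v\rangle,\quad \tau_0=\tau_-/\tau_+,\quad \omega=x/|x| .
\]
The wave zone is $\cW=\{\hf t\le r\le 2t,\ r\ge R_0\}$. We write $\p$ for derivatives in the coordinates $(t,x)$, $\p^b$ for those in the Bondi coordinates $(u,x)$, and $Z$ for any of $\tau_-\p_u^b$, $r\p_i^b$. The array of all products of at most $n$ such fields is $Z^{\le n}$, and likewise for other families. The symbols $\ell^p_u,\ell^p_v,\ell^p_r$ denote sums over dyadic values of $\tau_-,\tau_+,r$, with the outermost sum written first.

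Let $\cS$ be the class of functions $q$ with every $Z^Iq$ bounded. Let $\cS_0\subset\cS$ consist of those for which every $Z^Iq$, including $q$, tends to zero as $r\to\infty$, uniformly in $t$. A function on $\cW$ is in $\cQ$ if for every $I$ the matrix
\[
q_{jk}=\sup\{|Z^Iq|:\ \tau_-\approx2^j,\ \tau_+\approx2^k\}
\]
is compact on $\ell^2$. This holds if its entries are square summable. Also $\tau_0^\nu\cS_0\subset\cQ\subset\cS_0$ on $\cW$ for $\nu>0$, by Schur's test.

\begin{defn}[Radiating metrics]\label{rad}
Let $\hf\le\delta<1$, and let $G=\sqrt{|g|}\,g^{-1}$ in Bondi coordinates. We call $g$ \emph{radiating of order $\delta$} if $g,g^{-1}\in\cS$, $g-\eta\in\cS_0$, and there are $\kappa,V^i\in\cS_0$, depending only on $x$, such that on $\cW$
\begin{equation}\label{radc}
G^{uu}+2\kappa u/r\in\tau_0^{1+\delta}\cQ,\qquad G^{ui}+\omega^i+V^i\in\tau_0^{\delta}\cQ .
\end{equation}
The pair $(\kappa,V)$ is the \emph{drift}. It is \emph{summable} if $Z^I(\kappa,V)\in\ell^1_rL^\infty$ for all $I$. With $\ell=\omega+V$ we set
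\[
\cT=r\ell^i\p_i^b+\tfrac12 r\dv\ell+\kappa u\p_u^b .
\]
\end{defn}

\subsection{The Local Energy Decay Assumption}

Set $\|F\|_{LE^*}=\|r^{1/2}F\|_{\ell^1_rL^2}$ and $\rho_T=T^{-1/2}(1+T/r)^{1/2-\theta}$.

\begin{assum}\label{LE}
There are $m\in\mathbb N$ and $c_0>0$ such that the following hold for all $l\in\mathbb N$.
\begin{enumerate}[I)]
\item For $0<\theta\le\frac14$, $T\ge1$, and $\phi$ with bounded support in $t\le 2T$,
\begin{multline}\label{LE1}
\|\rho_Tr^{-1}\p^{\le l}\phi\|_{L^2[0,T]}+\|\rho_T\p\p^{\le l}\phi\|_{L^2(r>R_0)[0,T]}\lesssim_{l,\theta} C_T\|\p\p^{\le l+m}\phi(0)\|_{L^2_x}\\
+\|\rho_T^{-1}\p^{\le l}\Box_g\phi\|_{L^2[0,2T]}+\|\rho_T^{-1}\p^{\le l+m}\Box_g\phi\|_{L^2(r<R_0)[0,2T]} .
\end{multline}
\item For every $R$, and $\phi$ with bounded support in $r\le c_0t$,
\begin{equation}\label{LE2}
\|\p^{\le l}\phi\|_{L^2(r<R)}\lesssim_{l,R}\|\p^{\le l+m}(\Box_g\phi,\,r^{-1}\p_t\phi,\,\p\p_t\phi)\|_{LE^*} .
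\end{equation}
\end{enumerate}
\end{assum}

\begin{rem}\label{OSrem}
The spacetimes of \cite{OS} satisfy our hypotheses with $\delta=\hf$ and no drift. To see this, splice their $u$ with $t-r$ off the wave zone, as in \cite[Remark 1.4]{OS}, and use $u+r=t+o(r)$ as the time function. Their conditions give $G^{uu}\in\tau_0^2\mathcal Z^0$ and $G^{ui}+\omega^i\in\tau_0^{1/2}\mathcal Z^0$, where members of $\mathcal Z^0$ have summable entries $q_{jk}$. The first of their two local energy assumptions implies both \eqref{LE1} and \eqref{LE2} by Cauchy--Schwarz. For $r>T$ one uses its energy part and Hardy's inequality.
\end{rem}

\subsection{Norms}

Solutions, sources and data are measured by
\begin{gather*}
\|\phi\|_{X^a}=\|\tau_+\tau_-^{a-\hf}\phi\|_{\ell^2_uL^\infty},\qquad
\|F\|_{Y^a}=\|\tau_+^a(r\tau_0)^{\hf}F\|_{\ell^2_v\ell^1_u\ell^1_rL^2},\\
\cI^a_N=\|r^{a-1}Z^{\le N}\phi(0)\|_{L^2_x}+\|Z^{\le N}\Box_g\phi\|_{Y^a}.
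\end{gather*}
The value $a=1$ is the level of the conformal energy.

\subsection{Main Results I: Weighted Estimates}

\begin{thm}[Weighted decay and peeling]\label{main}
Let $g$ be radiating of order $\delta$ and satisfy Assumption \ref{LE}. Suppose that either:
\begin{enumerate}[I)]
\item $\hf<a<\delta+\hf$ and $\nu>0$; or
\item $\hf<a\le\delta+\hf$, $\nu=0$, and the drift is summable.
\end{enumerate}
Then for each $n$ there is $N\lesssim_m n+1$ such that
\begin{equation}\label{mainest}
\|\tau_0^\nu Z^{\le n}\phi\|_{X^a}+\|\tau_+^{a+\hf}Z^{\le n}\cT\phi\|_{\ell^2_vL^\infty(\cW)}\lesssim\cI^a_N .
\end{equation}
\end{thm}

\begin{rem}
In Case II with $a\le1$, integration of \eqref{mainest} bounds the weighted energy
\[
\sup_t\|(\tau_-^a\p,\ \tau_+^a\p_x^b,\ \tau_+^ar^{-1})Z^{\le n-1}\phi(t)\|_{L^2_x}.
\]
Without drift $\cT\phi=\p_r^b(r\phi)$, and \eqref{mainest} also bounds the norm $S^a_{n-1}$ of \cite{OS}. Our $Y^a$ norm is dominated by their $N^a$ norm. So on $[0,\infty)$ the case $a=1$ contains their peeling theorem \cite[Theorem 1.17]{OS}, and it avoids the endpoint spaces $S^{1,\infty}$, $N^{1,1}$ of \cite[Theorem 1.14]{OS}. Unlike the latter theorem, ours loses derivatives at large $r$ and does not treat $a\le\hf$.
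\end{rem}

For a general drift the amplitude of a wave is not $1/r$. Define $\ar(x)$ by $\dv(\ar^{-2}\ell)=0$, with $\ar=r$ on a large sphere $r=R_1$. If the cone $u=0$ is null, then $\ell$ gives its generators and $\ar$ is its area radius.

\begin{thm}[The amplitude along the cone]\label{amp}
Under the hypotheses of Case I, $|\phi|\lesssim\ar^{-1}\cI^a_N$ on $\cW\cap\{r\ge R_1\}$ for some $N$. If $\mathcal K=\emptyset$, some solution of $\Box_g\phi=0$ with $C_c^\infty$ data has $\ar\phi\ge\hf$ on $u=0$ for all large $r$. In that case all solutions with $C_c^\infty$ data are $O(1/t)$ if and only if $\ar\gtrsim r$.
\end{thm}

\subsection{Main Results II: Long Range Metrics}

Call $g$ \emph{long range} if $g^{-1}$ is bounded and each
\[
\varepsilon_n(\rho)=\sup_{t\ge0,\ r\approx\rho}\ \sum_{i+|J|\le n}|(\tau_+\p_t)^i(r\p_x)^J(g-\eta)|
\]
is bounded and tends to zero as $\rho\to\infty$. The \emph{Dini condition} is $\int_1^\infty\varepsilon_n\,d\rho/\rho<\infty$ for all $n$.

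\begin{thm}\label{long}
After a time independent change of the radial coordinate, a long range metric is radiating of every order $\delta<1$, and $u=0$ is null for large $r$. Under the Dini condition its drift is summable.

If $\int_1^\infty\ln^2(\rho)\,\varepsilon_n\,d\rho/\rho<\infty$ for all $n$, then $g$ satisfies \cite[Definition 1.1]{OS} after a time independent change of $x$.
\end{thm}

Thus, given Assumption \ref{LE}, estimate \eqref{peel} holds on every long range Dini metric. On an arbitrary long range metric, waves with $C_c^\infty$ data satisfy $|Z^I\phi|\lesssim\tau_+^{-1+\nu}\tau_-^{-1}$ for all $\nu>0$. The last part of the theorem removes the quasi-spherical hypothesis from \cite[Remark 1.5]{OS}. Under their local energy assumptions, all the results of \cite{OS}, including the nonlinear ones, then apply to these metrics.

Neither of the summability conditions which remain in Case II can be dropped.

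\begin{thm}[Optimality]\label{opt}\
\begin{enumerate}[I)]
\item Let $\varepsilon(r)$ decrease to zero, with $\int_1^\infty\varepsilon\,dr/r=\infty$. There is a static metric on $\mathbb R^{1+3}$, satisfying Assumption \ref{LE} and $|(r\p)^J(g-\eta)|\lesssim_J\varepsilon(r)$, on which some wave with $C_c^\infty$ data has $\sup t|\phi|=\infty$.
\item If $\cQ$ is replaced by $\cS_0$ in \eqref{radc}, then Theorem \ref{main} is false for $\delta=\hf$, $a=1$, $n=0$, even without drift.
\end{enumerate}
\end{thm}

\subsection{Some remarks and references}

The closest earlier work is \cite{OS}, together with its nontrapping predecessor \cite{O}. Moschidis \cite{Mos} treats radiating spacetimes by the $r^p$ method. For metrics which converge at a power rate much more is known about interior decay. We mention \cite{MTT}, \cite{LT} and \cite{LO} in the time dependent case, \cite{Mor} in the stationary case, and \cite{BH}, \cite{BB} for long range Laplacians. Where they apply, several of these give faster interior decay than we do. The microlocal theory of \cite{HV}, \cite{H1}, \cite{H2} covers far more general operators, and also assumes power rates.

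A power rate allows one to trade derivatives for decay when comparing $\Box_g$ with a model. Here the difference is merely small, so we need an exterior estimate which is coercive at top order. We obtain it by using a corrected Morawetz conformal field as a commutator instead of a multiplier. Near null infinity this is akin to the commutation with $r^2\p_r$ in \cite{AAG}. Control of the remaining second derivatives comes from an elliptic equation on incoming cones.

We also use the identities of Klainerman--Sideris \cite{KS}, Alinhac's ghost weights \cite{Al}, and estimates of Keel--Smith--Sogge type \cite{KSS}. The interior gain from scaling regularity follows \cite{Luk}, \cite{MTT} and \cite{OS}. The telescoping argument in Lemma \ref{trans} comes from real interpolation. Stationary eikonal equations of order zero are treated in \cite{PV} and \cite{CS}. The latter paper also discusses an example of Herbst and Skibsted with drifting rays, and drift of rays is the mechanism in Theorem \ref{opt} I.

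\subsection{Outline of the paper}

Section \ref{alg} contains the algebra, and Section \ref{trs} two transport estimates. The exterior estimate is proved in Section \ref{exs}. Section \ref{ins} draws two consequences of local energy decay. Theorems \ref{main} and \ref{amp} are proved in Section \ref{pts}, and Theorem \ref{opt} in Section \ref{ops}. Appendix 1 proves Theorem \ref{long}, and Appendix 2 checks Assumption \ref{LE} for the examples.

\section{Formulas for Commutators}\label{alg}

We work where $r\le2t$ and $r$ is large, so that $\tau_+\approx t$. In the coordinates $(u,v,\omega)$ we have $\p_u=\hf(\p_t-\p_r)$ and $\p_v=\hf\p_r^b$. Put $s=\operatorname{arsinh}u$ and $y=\operatorname{arsinh}v$, so that $\p_s=\tau_-\p_u$ and $\p_y=\tau_+\p_v$. Let $\Omega$ denote the rotations, $\Delta_\omega=\sum\Omega^2$, and $S=t\p_t+x\cdot\p_x$. We use
\begin{gather*}
\Gamma\in\{\p_t,S,\Omega\},\qquad e\in\{e_1=r\tau_0\p_u,\ e_2=r\p_v,\ \Omega\},\qquad \nabla\in\{\p_s,\p_y,\Omega\},\\
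X_0=\p_s+\p_y,\qquad K=\tau_-^2\p_u+\tau_+^2\p_v,\qquad L_0=-r^3\Box_\eta r^{-1}=4r^2\p_u\p_v-\Delta_\omega .
\end{gather*}
The operator $L_0$ commutes with $\Gamma$ and with $K$. Set $b=4r^2/\tau_+^2$ and $dm=r^{-2}du\,dv\,d\omega$. Note that $b-1\in\tau_0\cS$ and $\tau_+-\tau_-\in r\cS$.

Let $\cD^i$ and $\cD^i_0$ be the operators of order at most $i$ in the fields $e$, with coefficients in $\cS$ and $\cS_0$ respectively. The fields $e,\Gamma,X_0,\tau_+^{-1}K$ are $\cS$-combinations of the $Z$, and each $Z$ is an $\cS$-combination of the $e$ and $\Gamma$. Where $r\gtrsim t$, the families $Z$, $e$, $\nabla$ span the same module. Direct computation gives
\begin{equation}\label{brackets}
[e,e'],\quad[\Gamma,e],\quad[X_0,e],\quad\tau_+^{-1}[K,e],\quad r\tau_+^{-1}X_0\ \in\ \cD^1 .
\end{equation}

Let $\cC$ be the class of functions supported in $r\ge\frac23t$ which on $\cW$ have the form $c(x)+\tau_0^\delta q$, with $c\in\cS_0$ and $q\in\cQ$. If the drift is summable we require $c$ to be summable too. Let $\cE$ be the class of operators in $\tau_0^{\delta-1}\cQ\cD^1$ supported in $\cW$. The same letters are used for matrices with such entries. Since $\hf\le\delta<1$, members of $\cD^1_0$ supported in $\cW$ belong to $\cE$, and
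\[
\tau_0^{1/2}\cE\subset\cD_0^1,\qquad \tau_+(\p_uc)\in\cE\quad\text{for }c\in\cC .
\]
Finally, let $P=\sqrt{|g|}\,\Box_g=\p^b_\alpha G^{\alpha\beta}\p^b_\beta$.

\begin{lem}[Normal form]\label{nf}
There is $\Lambda\in1+\cC$ such that $L=-\Lambda r^3Pr^{-1}$ satisfies
\[
L=L_0+b\tau_+\p_uW+E+Q,\qquad W=\textstyle\sum c_\Gamma\Gamma+c_* .
\]
Here $c_\Gamma,c_*\in\cC$, $E\in\cE$, and $Q\in\cD^2_0$ is symmetric with respect to $dm$.
\end{lem}

\begin{proof}
We compute modulo $\cE+\cD_0^2$. This allows us to replace $G-\eta^{-1}$ by its product $H$ with a conic cutoff which is supported in $r\ge\frac23t$ and equals one for $r\ge\frac34t$. We may also drop $H^{ij}$. Then $H^{ui}\in\cC$ and $rH^{uu}\in u\cC+\cC$. Moving $\p_u^b$ to the left gives
\[
-r^3Pr^{-1}\equiv L_0+r\p_uW_1,\qquad W_1=-rH^{uu}\p_u^b-2rH^{ui}\p_i^b+2\omega_iH^{ui}-r(\p_i^bH^{ui}) .
\]
Since $u\p_u^b=S-2e_2$, we have $W_1=4ce_2+W_2$, with $c\in\cC$ and $W_2$ of the stated form. Also $r\p_u(4ce_2)\equiv4cr^2\p_u\p_v$ and $b\tau_+\in2r(1+\tau_0\cS)$. So we take $\Lambda=(1+c)^{-1}$ and $W=\hf\Lambda W_2$. In $r\le\hf t$ both $L$ and $L_0$ are symmetric. Hence the skew part of the remainder $Q$ lies in $\cD_0^1$ and is supported in $\cW$, and we move it into $E$.
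\end{proof}

\begin{lem}[Klainerman--Sideris identity]\label{KS}
For large $r$ one has $\cD^2\subset\cS\tau_0L+\cD^1\Gamma^{\le1}$. Consequently
\begin{equation}\label{KSest}
|Z^{\le n}\psi|\lesssim|e^{\le1}\Gamma^{\le n}\psi|+\tau_0|Z^{\le n}L\psi| .
\end{equation}
\end{lem}

\begin{proof}
We have $2e_2=S-u\p_t$ and
\[
e_1=c\,e_2+\frac r{\tau_+\tau_-}(uS+\p_t),\qquad c=-\frac{1+uv}{\tau_+\tau_-} .
\]
So modulo $\cD^1\Gamma^{\le1}$ every member of $\cD^2$ is a multiple of $e_2^2$, and $\tau_0L\equiv(4c+\cS_0)e_2^2$. If $|u|\ge1$ then $|c|\approx1$, and if $|u|\le2$ then $e_2^2\equiv0$. This proves the inclusion. For \eqref{KSest}, expand $Z^{\le n}$ in products $e^i\Gamma^j$ with $i+j\le n$, and induct on $n$ and then on $i$, using $\tau_0L\in\cD^2$.
\end{proof}

Fix $n$, and let $\Psi=\Gamma^{\le n}\psi$ and $\Psi'=\Gamma^{\le n-1}\psi$.

\begin{lem}[The commuted system]
One has
\begin{equation}\label{sys0}
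L\Psi+b\tau_+\p_u(M\Psi)+Q'\Psi'=f+E'\Psi'+E''\Psi ,
\end{equation}
where $f\in\cS\,\Gamma^{\le n}L\psi$, $M\in\cC$, $E'\in\cE$, $E''\in\cD_0^1$ is supported in $\cW$, and $Q'\in\cD^2_0$ is supported in $r\le\frac35t$.
\end{lem}

\begin{proof}
The fields $\Gamma$ span a Lie algebra and commute with $r\p_u$. Hence
\[
[\Gamma^I,L]\psi\in b\tau_+\p_u(\cC\Psi)+(\cE+\cD_0^2)\Psi',\qquad |I|\le n .
\]
Split the $\cD^2_0$ term by a conic partition of unity. By Lemma \ref{KS} its part in $\cW$ lies in $\cD_0^1\Psi+\cS_0\tau_0L\Psi'$. Now commute $L$ to the right in $\tau_0L\Psi'$. The commutators are in $\cD_0^1\Psi'+\cD_0^2\Gamma^{\le n-2}\psi$, so induction completes the proof.
\end{proof}

From now on we absorb the matrix $M$ into $W$, whose principal part remains scalar. Set
\[
D=\p_y+W,\qquad Y=\tau_+D,\qquad L_1=b\p_uY-\Delta_\omega,\qquad \widetilde K=\tau_-^2\p_u+Y .
\]
With a new $E\in\cE$, equation \eqref{sys0} reads
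\begin{equation}\label{sys}
(L_1+Q+E)\Psi+Q'\Psi'=f .
\end{equation}
Since $[\p_u,S]=\p_u$, we also have
\begin{equation}\label{duD}
[\p_u,D]\in c_S\p_u+\tau_+^{-1}\cE .
\end{equation}

\begin{lem}[The conformal commutator]
The functions $\Phi=\widetilde K\Psi$ and $\Phi'=K\Psi'$ satisfy
\begin{equation}\label{Phieq}
(L_1+Q)\Phi+Q'\Phi'=E_1\Phi+\tau_+(E_2\Psi+Q_1\Psi+f_1),
\end{equation}
where $E_1,E_2\in\cE$, $Q_1\in\cD_0^2$ and $f_1\in\cS Z^{\le1}f$.
\end{lem}

\begin{proof}
Apply $\widetilde K$ to \eqref{sys}. By \eqref{brackets}, $\tau_+^{-1}[\widetilde K,\cdot]$ preserves $\cD_0^2$ and $\cE$. Also $\widetilde K=K$ on the support of $Q'$. So only $[L_1,\widetilde K]$ needs attention, and only in $\cW$. There $L_1=\p_uY+A+A'$, with
\[
A=(b-1)\tau_+^2\p_u\p_v-\Delta_\omega\in\cD^2,\qquad A'=(b-1)\tau_+\p_uW\in\cD^2_0 .
\]
Subtracting $[L_0,K]=0$ gives
\[
[L_1,\widetilde K]=[\p_u,Y]Y+[\tau_+\p_uW,\tau_-^2\p_u]+[A,\tau_+W]+[A',\widetilde K].
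\]
The last three terms are in $\tau_+\cD_0^2$. By \eqref{duD}, the first sends $\Psi$ to $\tau_+c_S\p_uY\Psi+\cE Y\Psi$. Here $\p_uY\Psi\in f-E\Psi+\cD^2\Psi$ by \eqref{sys}. Finally $Y\Psi=\Phi-\tau_-\p_s\Psi$, and $\cE\tau_-\p_s\subset\tau_+\cD_0^2$.
\end{proof}

\section{Estimates for Transport Equations}\label{trs}

In this section we work on $\mathbb R_s\times\mathbb R_y\times\mathbb S^2$ with the product measure, and $\ell^p_s$, $\ell^p_y$ refer to unit intervals. Let $\xi=(e^{-y}\cosh s)^{1/2}$, which is comparable to $\tau_0^{1/2}$ on $\cW$. Let
\[
\bD=\p_y+W_1+\lambda(y).
\]
Here $\lambda,\lambda'$ are bounded, and $W_1$ is a first order system with scalar principal part. Its coefficients and their first two derivatives are bounded by a function $\varepsilon(s,y)\le\epsilon$.

\begin{lem}\label{trans}
The following hold for sufficiently small $\epsilon$, and for $\alpha,\beta$ with $\nabla^{\le1}\alpha\in L^2$ and finite norms below.
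\begin{enumerate}[I)]
\item Suppose $\inf\lambda>0$, or else $\lambda\ge0$ and $\|\varepsilon\|_{\ell^\infty_s\ell^1_yL^\infty}\le\epsilon$. Then there is $h$, depending on $\alpha$, with $\|h\|_{C^1}\lesssim1$ and
\[
\|\alpha\|^2_{\ell^2_s\ell^\infty_yL^2}\lesssim\Big|\int h\,\alpha\cdot\bD\alpha\Big| .
\]
\item Suppose $\inf\lambda>-\hf$. Then for all components of $\alpha$ and $\nabla^{\le1}\beta$,
\[
\Big|\int c\,\xi\,\alpha\,\nabla^{\le1}\beta\Big|\lesssim\|c\|_{C^1}\big(\|\bD\alpha\|_{L^2}+\|\xi\nabla^{\le1}\alpha\|_{L^2}\big)\big(\|\p_s\beta\|_{L^2}+\|\xi\nabla^{\le1}\beta\|_{L^2}\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For I), let $k(j)$ maximize the $L^2$ norm of $\alpha$ on $[j,j+1]\times[k,k+1]\times\mathbb S^2$. Take a unit scale partition of unity with $\chi_j\gtrsim1$ on $[j,j+1]$, and put $h=2-\sum\chi_j(s)\arctan(y-k(j))$. Then $h\approx1$, and integration by parts gives
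\[
\int h\,\alpha\cdot\bD\alpha\ \ge\ c\|\alpha\|^2_{\ell^2_s\ell^\infty_yL^2}+\int(h\lambda-C\varepsilon)|\alpha|^2 .
\]
Either hypothesis allows us to absorb the $\varepsilon$ term.

For II), normalize the three factors on the right to be one. The term with $\p_s\beta$ is immediate, so we consider $A\beta$ with $A\in\{1,\p_y,\Omega\}$. Let $U_i=\exp(-i\bD)$, $i\ge0$, be the transport semigroup. Fix $\gamma$ with $-\inf\lambda<\gamma<\hf$. We have $\p_y\xi=-\hf\xi$, and $\lambda'$ enters the differentiated system triangularly. So for small $\epsilon$ the energy identity gives
\[
\|U_i\|_{L^2\to L^2}\lesssim e^{\gamma i},\qquad \|\xi\nabla^{\le1}U_i\alpha\|_{L^2}\lesssim e^{(\gamma-\hf)i} .
\]
For integers $i\ge0$ let $\alpha_i=U_i\alpha-U_{i+1}\alpha=\int_i^{i+1}U_{i'}\bD\alpha\,di'$. Then $\xi\alpha=\sum\xi\alpha_i$ in $L^2$, and
\[
\|\alpha_i\|_{L^2}\lesssim e^{\gamma i},\qquad\|\xi\nabla^{\le1}\alpha_i\|_{L^2}\lesssim e^{(\gamma-\hf)i} .
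\]
Let $\beta_i(s,y,\omega)=\beta(s+i\operatorname{sgn}s,y,\omega)$. Then $\|\beta-\beta_i\|_{L^2}\le i$ and $\|\xi A\beta_i\|_{L^2}\lesssim e^{-i/2}$. Therefore
\[
\Big|\int c\xi\alpha_iA\beta\Big|\le\Big|\int c\xi\alpha_iA\beta_i\Big|+\Big|\int A^*(c\xi\alpha_i)(\beta-\beta_i)\Big|\lesssim(1+i)e^{(\gamma-\hf)i},
\]
which is summable in $i$.
\end{proof}

\section{The Weighted $L^2$ Estimate in the Exterior}\label{exs}

This section does not use Assumption \ref{LE}.

\begin{prop}[Exterior estimate]\label{ext}
Let $a<\delta+\hf$, possibly negative, or let $a=\delta+\hf$ and the drift be summable. For each $n$ there is $R$ with the following property. If $\phi$ is supported in $R\le r\le\frac74t$ and $t^{-5}Z^{\le n+6}\phi\in L^2$, then
\[
\|\tau_+^{a-\hf}\tau_0^{\hf}r^{-1}Z^{\le n}\phi\|_{L^2}+\|\tau_+^{a-\frac32}\tau_0^{\delta-\hf}Z^{\le n}\phi\|_{\ell^2_u\ell^\infty_vL^2(\cW)}\lesssim\|\tau_+^{a-\hf}\tau_0^{\hf}rZ^{\le n+2}P\phi\|_{\ell^2_v\ell^1_uL^2}.
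\]
\end{prop}

\subsection{Reduction to three estimates}

Let $\psi=r\phi$ and $w(t)=t^{2a-3}(1+t/T)^{-20}$. The second factor justifies all integrations by parts below, and no constant depends on $T$. Since $a<\frac32$ we have $-w'\approx w/t$. In this section $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ and the dyadic norms are based on $L^2(w\,dm)$, and $\tn{h}=\|\tau_+\tau_0^{1/2}h\|$. We write $\epsilon$ for any quantity which tends to zero as $R\to\infty$. Define
\begin{align*}
\bA&=\tn{e^{\le2}\Psi}, & \bB&=\|e^{\le1}\Phi\|+\|r\tau_0^{\hf}\p_u\Phi\|, & \bF&=\|\tau_+\tau_0^{\hf}Z^{\le2}f\|_{\ell^2_v\ell^1_u},\\
\bH&=\|\tau_0^{-\hf}D\Phi\|_{\ell^2_v\ell^\infty_u(\cW)}, & \bO&=\|\tau_+\tau_0^{\delta-\hf}e^{\le1}\Psi\|_{\ell^2_u\ell^\infty_v(\cW)}, & \bM&=\bA+\bB+\bH+\bO .
\end{align*}
For $q\in\cQ$ and $h$ supported in $r\ge R$, compactness gives $\|qh\|_{\ell^2_v\ell^1_u}\le\epsilon\|h\|_{\ell^2_u\ell^\infty_v}$. Since $\delta\ge\hf$, it follows that
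\begin{equation}\label{Eest}
\|\tau_0^{\hf}E\Phi\|_{\ell^2_v\ell^1_u}+\|\tau_+\tau_0^{\hf}E\Psi\|_{\ell^2_v\ell^1_u}\le\epsilon\bM,\qquad E\in\cE .
\end{equation}

\begin{lem}[Outgoing estimate]\label{L1}
One has $\bO\lesssim\bA+\bB$. If $Q_2\in\cD_0^2$ is supported in $\cW$, then $|\langle\tau_+Q_2\Psi,\Phi\rangle|\le\epsilon\bM^2$.
\end{lem}

\begin{lem}[Multiplier estimate]\label{L2}
One has $\bB^2+\bH^2\lesssim\bF\bM+\epsilon\bM^2$.
\end{lem}

\begin{lem}[Elliptic estimate]\label{L3}
One has $\bA\lesssim\bB+\bF+\epsilon\bM$.
\end{lem}

For large $R$ these lemmas give $\bM\lesssim\bF$. Proposition \ref{ext} follows from \eqref{KSest} on letting $T\to\infty$.

\subsection{Proof of the outgoing estimate}

Let $\chi(r/t)$ equal one on $\cW$ and vanish for $r\le\frac14t$. Put
\[
\alpha=\chi\,w(e^y)^{\hf}e^y\xi\,\nabla^{\le1}\Psi,\qquad\beta=\chi\,w(e^y)^{\hf}\Phi .
\]
On their supports $dm\approx\xi^2ds\,dy\,d\omega$, with ratio in $\cS$. In the norms of Section \ref{trs} we therefore have
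\[
\|\xi\nabla^{\le1}\alpha\|_{L^2}\lesssim\bA,\qquad\|\p_s\beta\|_{L^2}+\|\xi\nabla^{\le1}\beta\|_{L^2}\lesssim\bB .
\]
The definition of $\Phi$ says that $D\Psi=\tau_+^{-1}\Phi-\tau_0\p_s\Psi$. We apply $\nabla^{\le1}$ and conjugate by the weight to obtain
\[
\bD\alpha\in\xi\big(\cS\nabla^{\le1}\beta+p\big),\qquad\|p\|_{L^2}\lesssim\bA+\bB .
\]
The term $p$ collects $\tau_0\p_s\Psi$ and the derivatives of $\chi$. In $\bD$ we have
\[
\lambda=-\p_y\ln\big(w(e^y)^{\hf}e^{y/2}\big)\ge1-a>-\tfrac12 .
\]
The coefficients of $W_1$ are $\cS$-multiples of members of $\cC$, and we cut them off to $\hf R\le r\le2t$. They are small in $C^2$. They are also small in $\ell^\infty_s\ell^1_y$ if the drift is summable.

After one integration by parts, $\langle\tau_+Q_2\Psi,\Phi\rangle$ is a sum of integrals $\int c\xi\alpha\nabla^{\le1}\beta$ with $\|c\|_{C^1}\le\epsilon$. So Lemma \ref{trans} II gives the second claim.

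For the first claim, apply Lemma \ref{trans} I to $\xi^{2\delta-1}\alpha$. This replaces $\lambda$ by $\lambda+\delta-\hf\ge\delta+\hf-a$, so one of the two hypotheses holds. We get
\[
\bO^2\lesssim\Big|\int h\,\xi^{4\delta-2}\,\xi\alpha\cdot(\cS\nabla^{\le1}\beta+p)\Big|\lesssim(\bA+\bB)^2,
\]
by Lemma \ref{trans} II and Cauchy--Schwarz. \qed

\subsection{Proof of the multiplier estimate}

On the shell $\tau_+\approx2^k$, let $\tau_-\approx2^{j(k)}$ be where the supremum in $\bH$ is attained. Take $\chi$ as above, a dyadic partition of unity $\chi_k(v)$ with $\chi_k\gtrsim1$ on that shell, and a small constant $\gamma$. Set
\[
\widetilde w=w\Big(1-\gamma\chi\sum_k\chi_k(v)\arctan(2^{-j(k)}u)\Big),\qquad X=\p_s+D .
\]
Then $\widetilde w\in w\cS$ and $e\widetilde w\in wr\tau_+^{-1}\cS$, uniformly in the choice of $j(k)$. We integrate \eqref{Phieq} against $\widetilde wX\Phi\,dm$.

\step{1}{The main term}
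We have $L_1\Phi\,dm=(4\tau_+^{-1}\p_uD\Phi-r^{-2}\Delta_\omega\Phi)\,du\,dv\,d\omega$. The product $\p_uD\Phi\cdot D\Phi$ is an exact $u$ derivative. In $\p_uD\Phi\cdot\p_s\Phi$ we first commute, using \eqref{duD} and \eqref{Eest}. Up to an error $\epsilon\bM^2$ caused by $W$, the integral $\int\widetilde wL_1\Phi\cdot X\Phi\,dm$ equals
\[
\int\Big(-2\frac{\p_u\widetilde w}{\tau_+}|D\Phi|^2-2\tau_-(\p_v\widetilde w)|\p_u\Phi|^2+\frac{\sigma\widetilde w-X_0\widetilde w}{2r^2}|\Omega\Phi|^2\Big)du\,dv\,d\omega ,
\]
where
\[
\sigma=\frac{\tau_+-\tau_-}r-\frac u{\tau_-}-\frac v{\tau_+}=2\tanh\frac{s+y}2-\tanh s-\tanh y .
\]
We have $\sigma\ge0$, because $s+y\ge0$ and $\cosh s\cosh y\ge\cosh^2\frac{s+y}2$. For small $\gamma$, each of $-\tau_+\p_u\widetilde w$, $-\tau_+\p_v\widetilde w$ and $-X_0\widetilde w$ is $\gtrsim w$. On the selected dyadic regions we also have $-\tau_-\p_u\widetilde w\gtrsim\gamma w$. Moreover $\|\Phi\|\lesssim\|e_2\Phi\|$ by Hardy's inequality in $v$, as $w$ decreases. Hence
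\[
\int\widetilde wL_1\Phi\cdot X\Phi\,dm\ \ge\ c(\bB^2+\bH^2)-\epsilon\bM^2 .
\]

\step{2}{The term $Q\Phi$}
Since $Q$ is symmetric, twice this term is the quadratic form of $Q\widetilde wX+(\widetilde wX)^*Q$. This operator lies in $[Q,\widetilde wX]+w\cD^2_0$, and hence in $w\cD_0^2$ by \eqref{brackets}. One more integration by parts bounds the form by $\epsilon\bB^2$.

\step{3}{The other second order terms}
For $\widehat Q\in\cD_0^2$, integration by parts and \eqref{brackets} give
\begin{equation}\label{ibp}
|\langle\widehat Qh,X\Phi\rangle|\le\epsilon\|e^{\le1}Xh\|\,\bB+|\langle Q_2h,\Phi\rangle| ,
\end{equation}
where $Q_2\in\cD_0^2$ is supported in the support of $\widehat Q$. If that support lies in $\cW$, the same holds with $D$ in place of $X$. We split $Q_1$ into parts supported in $r\le\frac35t$ and in $\cW$.

In $r\le\frac35t$ we have $W=0$ and $\tau_0\approx1$, and the last term of \eqref{ibp} is at most $\epsilon\|e^{\le1}h\|\bB$. There we use the identities
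\[
X=\frac{\tau_+-\tau_-}{2r}S+\frac{2t}{v\tau_-+u\tau_+}\p_t,\qquad \tau_+X\Psi=\Phi+(\tau_+-\tau_-)\p_s\Psi .
\]
Since $[S,K]=K-2\p_t$ and $[\p_t,K]=2S$, the first shows that $X\Phi'\in\cS\Phi+\cS\Psi$. The second shows that $X(\tau_+\Psi)\in\Phi+\tau_+\cD^1\Psi$. So \eqref{ibp}, with $h=\Phi'$ and with $h=\tau_+\Psi$, gives the bound $\epsilon\bM^2$.

In $\cW$, the pairing of $\tau_+Q_1\Psi$ with $\p_s\Phi$ is at most $\epsilon\bA\bB$ by Cauchy--Schwarz. For the pairing with $D\Phi$ we use \eqref{ibp} with $h=\tau_+\Psi$. In $Dh$, the term where $D$ falls on $\tau_+$ is included in $Q_2h$. The rest is $\tau_+D\Psi=\Phi-\tau_-\p_s\Psi$, and $\|e^{\le1}\tau_+D\Psi\|\lesssim\bA+\bB$ on $\cW$. The $Q_2$ term is handled by Lemma \ref{L1}.

\step{4}{The remaining terms}
On $\cW$ we have $\|\tau_0^{-1/2}X\Phi\|_{\ell^2_v\ell^\infty_u}\lesssim\bB+\bH$. By \eqref{Eest}, the terms with $E_1,E_2$ contribute $\epsilon\bM^2$, and the part of $f_1$ in $\cW$ contributes $O(\bF\bM)$. For the part of $f_1$ in $r\le\frac35t$ we move $X$ onto $f_1$, which gives $O(\bF\|\Phi\|)$. \qed

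\subsection{Proof of the elliptic estimate}

Let $\bG=\bB+\bF+\epsilon\bM$. By \eqref{sys} and \eqref{Eest}, $\tn{L_1\Psi}\lesssim\bG$. Differentiating the definition of $\Phi$ gives an elliptic equation on the incoming cones:
\begin{equation}\label{cone}
b\,\p_u(\tau_-^2\p_u\Psi)+\Delta_\omega\Psi=b\,\p_u\Phi-L_1\Psi=:\Theta,\qquad\tn\Theta\lesssim\bG .
\end{equation}
Note that $\tn h^2\approx\int w(v)\tau_+^{-1}\big(\int\tau_-b^{-1}|h|^2du\,d\omega\big)dv$, and that $\Psi$ has compact support on each cone.

\step{1}{Angular derivatives}
For compactly supported $\zeta(u)$, integration by parts gives
\begin{equation}\label{hardy}
-\int\tau_-\zeta\,(\tau_-^2\zeta')'\,du\ \ge\ \int(\tau_-^3\zeta'^2-\tau_-\zeta^2)\,du=\int\tau_-|(\tau_-\zeta)'|^2du\ \ge\ 0 .
\end{equation}
Multiply \eqref{cone} by $\tau_-b^{-1}\Delta_\omega\Psi$, integrate over a cone, and use \eqref{hardy} with $\zeta=\Omega\Psi$. This gives $\tn{\Delta_\omega\Psi}\lesssim\bG$, and so $\tn{(\Omega\Psi,\Omega^2\Psi)}\lesssim\bG$. The middle expression in \eqref{hardy} then gives $\tn{e_1\Omega\Psi}\lesssim\bG$. From the definition of $L_1$ we also get $\tn{b\p_uY\Psi}\lesssim\bG$.

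\step{2}{Incoming derivatives}
Let $p=\tau_-^2\p_u\Psi$. Then
\[
\tau_-^{-1}X_0p=\p_u\Phi-(1-\tau_0)\p_uY\Psi-\p_sW\Psi,\qquad0\le1-\tau_0\le2r/\tau_+ .
\]
The measure $r^2\tau_0\tau_-^{-2}dm=ds\,dy\,d\omega$ is invariant under $X_0$, and $-X_0w\gtrsim w$. Hardy's inequality along $X_0$ therefore gives
\[
\tn{e_1\Psi}=\|r\tau_0^{\hf}\tau_-^{-1}p\|\lesssim\|r\tau_0^{\hf}\tau_-^{-1}X_0p\|\lesssim\bB+\tn{b\p_uY\Psi}+\epsilon\bA\lesssim\bG .
\]
On each cone, \eqref{hardy} and the usual Hardy inequality at $r=0$ give $\tn\Psi\lesssim\tn{e_1\Psi}$. Since $b\p_u\tau_-^2\p_u\in4e_1^2+\cS e_1$, equation \eqref{cone} gives $\tn{e_1^2\Psi}\lesssim\bG$.

\step{3}{Outgoing derivatives}
We have $e_2\Psi=r\tau_+^{-2}\Phi-\tau_0e_1\Psi-r\tau_+^{-1}W\Psi$. This bounds $\tn{(1,e_1,\Omega)e_2\Psi}$ by $\bG$. By \eqref{brackets} it then bounds $\tn{e_2^2\Psi}$ as well. \qed

\section{Consequences of Local Energy Decay}\label{ins}

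In this section $\phi$ is supported in $\{t\ge1,\ r\le\frac74t\}$, $F=P\phi$, and $a>\hf$. The integer $N\lesssim_m n+1$ may change from line to line. The point of the first bound is that its power of $t$ does not depend on $n$.

\begin{prop}[Polynomial bound]\label{rough}
For every $n$, $\|t^{-5}Z^{\le n}\phi\|_{L^2}\lesssim\|Z^{\le N}F\|_{Y^a}$.
\end{prop}

\begin{proof}
Let $\theta=1/(4n+4)$. Let $\varpi(t)>0$ be such that $t\varpi$ is nonincreasing and $\varpi(2t)\approx\varpi(t)$. Summing \eqref{LE1} over dyadic $T$ with Young's inequality gives
\begin{equation}\label{wLE}
\|\varpi t^{-\theta}r^{\theta-\hf}(r^{-1},1_{r>R_0}\p)\p^{\le l}\varphi\|_{L^2}\lesssim\|\varpi t^{\theta}r^{\hf-\theta}(\p^{\le l},1_{r<R_0}\p^{\le l+m})P\varphi\|_{L^2}
\end{equation}
for $\varphi$ supported like $\phi$. For $i\le n$, let $M_{i,l}$ be the right side of \eqref{wLE} when
\[
\varphi=\phi^{(i)}:=r^{-1}\Gamma^{\le i}(r\phi),\qquad\varpi=t^{-1-2\theta i}(1+t/T)^{-n-2}.
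\]
It is finite, by \eqref{wLE} applied to $\phi$ with $\varpi=t^{-1}$. We claim that for large $R$, uniformly in $T$,
\begin{equation}\label{rec}
M_{i,l}\le C_R\|Z^{\le i+l+m}F\|_{L^2}+\epsilon M_{i,l}+C_RM_{i-1,l+m+2} .
\end{equation}
In $r\le R$ the commutator terms are $O(1)\p^{\le2}\phi^{(i-1)}$, which is acceptable. In $r\ge R$ we use \eqref{sys0}, with $n$ replaced by $i$.

Since $2e_2=S-u\p_t$, we have $\cE\subset\tau_0^{-1/2}\cQ\,\Gamma^{\le1}+r\cS_0\p_t$. So the terms with $M,E',E''$ contribute
\[
t^{-1}\cS_0\,\p\phi^{(i)}+t^{-2}\tau_0^{-\hf}\cQ\,\phi^{(i)}
\]
to $P\phi^{(i)}$, with support in $\cW$. For $q\in\cQ$ we have $\sum_jq_{jk}^2\to0$ as $k\to\infty$. The one dimensional Sobolev inequality in $r$ thus gives, at fixed time,
\[
\|\tau_0^{-\hf}qh\|_{L^2_x(\cW)}\le\epsilon\|(t\p h,h)\|_{L^2_x(\cW)} .
\]
The same applies after $l$ derivatives, so these terms contribute $\epsilon M_{i,l}$.

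The term with $Q'$ is $\cS_0(\p^2,r^{-1}\p,r^{-2})\phi^{(i-1)}$, with support in $r\le\frac35t$. Substituting $\p_t=t^{-1}(S-x\cdot\p_x)$ gives
\[
P\in(\delta^{jk}-t^{-2}x^jx^k+\cS_0)\p_j\p_k+t^{-1}\cS\,\p S+r^{-1}\cS\,\p .
\]
The first part is elliptic in $\hf R\le r\le\frac34t$. Interior regularity on dyadic annuli at fixed time, slightly enlarged on the right side, gives
\[
\|\p^2\p^{\le l}\varphi\|\lesssim\|\p^{\le l}P\varphi\|+t^{-1}\|\p\p^{\le l}S\varphi\|+\|r^{-1}(\p,r^{-1})\p^{\le l}\varphi\| .
\]
Take $\varphi=\phi^{(i-1)}$. The second term contributes $\epsilon M_{i,l}$, because $(r/t)^{1-2\theta}\le1$. The others contribute $O(M_{i-1,l})$, because $\varpi$ gains $t^{-2\theta}$ from one order to the next. This proves \eqref{rec}.

Now induct on $i$ and let $T\to\infty$. Since $\|F\|_{L^2}\lesssim\|F\|_{Y^a}$, we obtain $\|t^{-4}\p^{\le n+1}\phi^{(n)}\|_{L^2}\lesssim\|Z^{\le N}F\|_{Y^a}$. This is the assertion for bounded $r$. For large $r$ we apply \eqref{KSest}.
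\end{proof}

\begin{prop}[Interior estimate]\label{int}
Let $C_T=\{T\le t\le2T,\ r\le\hf t\}$ and $C_T'=\{\hf T\le t\le4T,\ r\le\frac34t\}$. Then
\[
\|r^{-\frac32}Z^{\le n}\phi\|_{\ell^\infty_rL^2(C_T)}\lesssim\|Z^{\le N}F\|_{LE^*(C_T')}+T^{-\hf}\|r^{-1}Z^{\le N}\phi\|_{L^2(C'_T)} .
\]
\end{prop}

\begin{proof}
Call the right side $\mathcal R$. The bound is trivial where $r\gtrsim T$. So we may take $T$ large and replace $\phi$ by $\varphi=\chi(t/T,x/T)\phi$, supported in $C_T'\cap\{r\le c_0t\}$. By Cauchy--Schwarz,
\[
\|(rT)^{-1}Z^{\le N}\phi\|_{LE^*(C_T')}\lesssim\mathcal R .
\]
This covers $[P,\chi]\phi$, and every term below which contains a factor $\p_t\in T^{-1}\cS Z$.

Let $A=\p_jG^{jk}\p_k$ be the spatial part of $P$ in the coordinates $(t,x)$. On $\mathbb R^3$ one has $\|(r^{-1}\p_xh,\p_x^2h)\|_{LE^*}\lesssim\|\Delta h\|_{LE^*}$ for compactly supported $h$. Indeed, with these weights the dyadic blocks of $\p_x\Delta^{-1}$ and $\p_x^2\Delta^{-1}$ have norm $O(2^{-|j-k|})$; see \cite[Section 7]{OS}. We apply this, with its higher order versions, to the part of $\varphi_i=(T\p_t)^i\varphi$ in $r\ge R$. There $A-\Delta$ can be absorbed, so
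\[
M_{i,l}:=\|r^{-1}(r\p_x)^{\le l+1}\p_x\varphi_i\|_{LE^*}\lesssim\|(r\p_x)^{\le l}A\varphi_i\|_{LE^*}+\|\p^{\le l+2}\varphi_i\|_{L^2(r<2R)} .
\]
Up to terms controlled by $\mathcal R$, both $A\varphi_i$ and $P\varphi_i$ have the form $\sum_{i'<i}\p_x(\cS\,\p_x\varphi_{i'})$. So by \eqref{LE2} the right side above is $\lesssim\mathcal R+\sum_{i'<i}M_{i',l+m+2}$. By induction it is $\lesssim\mathcal R$. This controls all terms containing a spatial derivative. For $\varphi_i$ itself, integrate $\p_r\varphi_i$ inward from infinity.
\end{proof}

\section{$L^\infty$ Estimates}\label{pts}

We use the Sobolev inequality for the fields $Z$ on regions where $\tau_+,\tau_-,r$ have fixed dyadic sizes. Such a region has volume $\approx\tau_-r^3$.

\begin{proof}[Proof of Theorem \ref{main}]
Write $\cI$ for $\cI^a_N$, with $N$ increasing as needed.

\step{1}{Removal of the data}
Fix a large $R_1$. In $r\ge\frac32t+R_1$, rescale each dyadic region to unit size. The rescaled metrics are uniformly smooth and close to $\eta$. Local energy estimates therefore give $\|\tau_+^{a+1/2}Z^{\le n}\phi\|_{\ell^2_vL^\infty}\lesssim\cI$ in this region. So we may cut $\phi$ off to $r\le\frac53t+2R_1$, at the cost of a source bounded by $\cI$. Then \eqref{LE1} controls $\phi$ on any bounded time interval. After a cutoff in time, $\phi$ is supported as in Section \ref{ins}.

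\step{2}{Iteration}
Consider the statement
\begin{equation}\label{it}
\|t^{a'-\hf}r^{-1}Z^{\le n}\phi\|_{L^2(r\le\frac34t)}\lesssim\cI\quad\text{for all }n .
\end{equation}
It holds for $a'=a-6$ by Proposition \ref{rough}. If it holds for some $a'\le a$, then Proposition \ref{int} gives
\begin{equation}\label{it2}
\|t^{a'}r^{-\frac32}Z^{\le n}\phi\|_{\ell^2_v\ell^\infty_rL^2(r\le\hf t)}\lesssim\cI .
\end{equation}
If $a'+\hf\le a$, we apply Proposition \ref{ext} with exponent $a'+\hf$ to $\chi\phi$, where $\chi(r)$ vanishes for $r\le R$ and equals one for $r\ge2R$. Its qualitative hypothesis holds by Proposition \ref{rough}. The term $[P,\chi]\phi$ enters with the weight $t^{a'}$, so \eqref{it2} controls it. We obtain \eqref{it} for $a'+\hf$.

After twelve steps, \eqref{it2} and the conclusion of Proposition \ref{ext} hold with exponent $a$. The Sobolev inequality now gives \eqref{mainest} in $r\le\hf t$, together with
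\begin{equation}\label{weak}
\|\tau_+^{a+\hf}\tau_0^\delta Z^{\le n}\phi\|_{\ell^2_uL^\infty(\cW)}\lesssim\cI .
\end{equation}

\step{3}{The bound for $\cT\phi$}
By \eqref{radc}, on $\cW$ we have
\begin{equation}\label{Teq}
2\tau_-\p_u^b\cT\phi+r\tau_-P\phi\ \in\ \big(\cQ+\tau_0^{1-\delta}\cS\big)\,\tau_0^\delta Z^{\le2}\phi .
\end{equation}
The factor in parentheses has a dyadic matrix which is bounded on $\ell^2$. So \eqref{weak}, and the Sobolev inequality for $P\phi$, give
\[
\|\tau_+^{a+\hf}Z^{\le n}\tau_-\p_u^b\cT\phi\|_{\ell^2_v\ell^1_uL^\infty(\cW)}\lesssim\cI .
\]
Integration in $u$ at fixed $x$, starting from $t=\hf r$, bounds the second term of \eqref{mainest}.

\step{4}{Integration to null infinity}
We have $\hf\tau_+\cT\phi=(\p_y+W_2)(r\phi)$, where $W_2$ is a scalar first order operator whose coefficients are $\cS$-multiples of $\kappa$, $V$ and $r\p V$. Let $\chi$ be a cutoff to $r\ge\max(R,\frac14t)$, equal to one on $\cW\cap\{r\ge2R\}$. Set
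\[
\alpha=\chi\,\tau_-^{a-\hf}\xi^{2\nu}(1+e^y/T)^{-10}\,\nabla^{\le n}(r\phi).
\]
It solves a system of the type in Section \ref{trs}, with $\lambda\ge\nu$. By Steps 2 and 3, $|\bD\alpha|\le\tau_0^{a-1/2}c_k$ on $\tau_+\approx2^k$, where $\|c_k\|_{\ell^2}\lesssim\cI$. Since $a>\hf$, Young's inequality gives $\|\bD\alpha\|_{\ell^2_s\ell^1_yL^2}\lesssim\cI$. In both cases of the theorem Lemma \ref{trans} I applies for large $R$, and it gives $\|\alpha\|_{\ell^2_s\ell^\infty_yL^2}\lesssim\cI$. Let $T\to\infty$ and use the Sobolev inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amp}]
Define $\mu(x)$ by $r\ell\cdot\p_x\mu=-\kappa\mu$, with $\mu=1$ on $r=R_1$. Both $\ln\mu$ and $\ln(\ar/r)$ solve transport equations along $r\ell$ with sources in $\cS_0$. Hence $\mu$ and $\ar/r$ are $r^{o(1)}$. By Gronwall's inequality, all their $Z$ derivatives are at most $r^{o(1)}$. Moreover
\[
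\ar\cT\phi=(r\ell^i\p_i^b+\kappa u\p_u^b)(\ar\phi).
\]
By Theorem \ref{main}, the left side is at most $r^{\hf-a+o(1)}\cI^a_N$, which is integrable along the flow of this field. Backward trajectories reach $\p\cW$ or $r=R_1$, where $|\ar\phi|\lesssim\cI^a_N$. This proves the upper bound.

Now let $\mathcal K=\emptyset$. Take $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$, and let $\phi_0=\ar^{-1}\chi(\mu u)$ for large $r$. Then $\cT\phi_0=0$. By \eqref{Teq}, $|Z^I\Box_g\phi_0|\le r^{-2-\delta+o(1)}$, with support in $|u|\le r^{o(1)}$. So $Z^I\Box_g\phi_0\in Y^{3/4}$ for all $I$. Let $\phi_1$ be the forward solution whose source is the smooth truncation of $\Box_g\phi_0$ to $t\gtrsim T$. For large $T$ the upper bound gives $|\ar\phi_1|\le\hf$ on $u=0$. At late times $\phi_0-\phi_1$ solves the homogeneous equation and has compact spatial support. Solving backward to $t=0$ gives the required solution. The last assertion follows, since $|\phi|\lesssim t^{-1}$ off $\cW$ by Theorem \ref{main}.
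\end{proof}

\section{Counterexamples}\label{ops}

Assumption \ref{LE} is verified for both metrics below in Appendix 2.

\begin{proof}[Proof of Theorem \ref{opt} I]
Mollify $\varepsilon(2r)$ in $\ln r$ and cut it off to large $r$. This gives $\sigma\ge0$ with $|(r\p_r)^i\sigma|\lesssim_i\varepsilon(r)$ and $\int\sigma\,dr/r=\infty$, and with $\sigma$, $r\sigma'$ as small as we wish. With $\gamma$ the round metric, set
\[
g^{-1}=-\p_t\otimes\p_t+\ell\otimes\ell+r^{-2}\gamma^{-1},\qquad\ell=\p_r+r^{-1}\sigma\operatorname{grad}_\gamma\omega^3 .
\]
Then $|g|=1$, $G^{uu}=0$, $G^{ui}=-\ell^i$, and $\dv\ell=2(1-\sigma\omega^3)/r$. The positive $x^3$ axis is an integral curve of $\ell$. Along it $\ar/r=\exp(-\int\sigma\,dr/r)\to0$. Now apply Theorem \ref{amp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt} II]
Here we take $r=|x|$. Let $\chi\in C_c^\infty(-1,1)$ with $\int\chi'^2=1$. Let $\sigma(v)$ be $(v/\ln v)^{1/2}$ cut off to large $v$. Put
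\[
g=\Upsilon^2\eta,\qquad\Upsilon=1+r^{-1}\chi(u)\sigma(v).
\]
Then $G^{uu}=0$ and $G^{ui}+\omega^i\in\tau_0^{1/2}\cS_0$. For $\psi=r\Upsilon\phi$ we have
\[
rP\phi=-4\Upsilon\Big(\p_u\p_v\psi-\frac{\chi'\sigma'}{r\Upsilon}\psi\Big).
\]
Let $\zeta'=2\sigma'/v$ with $\zeta(\infty)=0$. Let $\widetilde\zeta(u)$ vanish for $u\le1$ and equal $\zeta(u)$ for $u\ge2$. Take
\[
\psi=\chi'(u)+\zeta(v)\int_{-\infty}^u\chi'^2-\widetilde\zeta(u),
\]
cut off to large $t$. For large $t$, $P\phi$ is supported in $|u|\le1$ and $Z^IP\phi=O(r^{-3})$. So $\cI^1_N<\infty$ for all $N$. But $\phi(t,0)=2\zeta'(t)\approx t^{-3/2}(\ln t)^{-1/2}$, and therefore $\|\phi\|_{X^1}=\infty$.
\end{proof}

\section*{Appendix 1: Coordinates}

\begin{proof}[Proof of Theorem \ref{long}]
\step{1}{One null cone}
We seek a null hypersurface $t=r(1+z(y,\omega))$, where now $y=\ln r$. The gradient of $r(1+z)$ is $(1+z+\p_yz)\omega+\nabla_\omega z$. So the outgoing branch of the eikonal equation is
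\[
\p_yz+z=\sqrt{1-|\nabla_\omega z|^2}-1+h(y,\omega,z,\nabla_\omega z).
\]
For $|z|,|\nabla_\omega z|\le\hf$, the derivatives of $h$ up to order $n$ are $O(\varepsilon_n(e^y))$. We solve forward from $z=0$ at a large value of $y$. While $\|z\|_{C^2}$ is small, the energy and Moser estimates on $\mathbb S^2$ give, for $n\ge4$,
\[
\frac d{dy}\|z\|_{H^n}\le-\big(1-C_n\|z\|_{C^2}-C_n\varepsilon_{n+1}\big)\|z\|_{H^n}+C_n\varepsilon_{n+1} .
\]
A bootstrap with $n=4$ shows that $z$ is global and tends to zero in $C^2$. For each $n$ the factor in parentheses is then eventually at least $\hf$. So $z\to0$ in every $H^n$, and $z$ inherits any summability of the $\varepsilon_n$ with weight $y^p$. By the equation, the same is true of its $y$ derivatives.

Cut $z$ off to large $r$ and use $(1+z)x$ as the spatial coordinate. This preserves the long range conditions and Assumption \ref{LE}. Now $G^{uu}=0$ on $u=0$ for large $r$. Set
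\[
\kappa=-\tfrac12r\,\p_u^bG^{uu}\big|_{u=0},\qquad V^i=-\omega^i-G^{ui}\big|_{u=0} .
\]
By Taylor's theorem, the two expressions in \eqref{radc} lie in $\tau_0^2\cS_0$ and $\tau_0\cS_0$. This proves the first part of the theorem.

\step{2}{Removal of the drift}
Let $\Sigma_p$ be the class of functions $h$ with $\ln^p(r)(r\p)^Ih\in\ell^1_rL^\infty(\cW)$ for all $I$. The hypothesis of the second part gives $\kappa,V\in\Sigma_2$. For a source in $\Sigma_2$, the transport equation along $r\ell$ has a solution vanishing at infinity. By Gronwall's inequality this solution lies in $\Sigma_1$. So we can solve
\[
r\ell\cdot\p_x\mu=-\kappa\mu,\qquad\dv(\ar^{-2}\ell)=0,\qquad\ell\cdot\p_x\omega'=0,
\]
with $\mu-1$, $\ar/r-1$ and $\omega'-\omega$ in $\Sigma_1$. Note that $|\omega'|=1$. Put $u'=\mu u$ and $x'=\ar\omega'$ for large $r$, and let $G'$ be the inverse metric density in these coordinates. Then $G'-\eta^{-1}$ and $\p(u'-t+|x'|)$ are in $\Sigma_1$. Also
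\[
G(du',du')=-2\mu u\,(\kappa\mu/r+\ell\cdot\p_x\mu)+O(u^2)=O(u^2).
\]
On $u'=0$, the field $-G'^{u'i}$ is the push forward of $\ell$ as a vector density. It is radial, and its product with $|x'|^{-2}$ is divergence free. Its length tends to one, so it equals $\omega'$.

On $\cW$, members of $\Sigma_1$ have summable entries $q_{jk}$. Taylor's theorem therefore gives $G'^{u'u'}\in\tau_0^2\mathcal Z^0$ and $G'^{u'i}+\omega'^i\in\tau_0\mathcal Z^0$. These bounds imply the conditions of \cite[Definition 1.1]{OS} on $\cW$. Elsewhere we splice $u'$ as in \cite[Remark 1.4]{OS}.
\end{proof}

\section*{Appendix 2: Local Energy Decay}

We first verify Assumption \ref{LE} for any stationary long range metric on $\mathbb R^{1+3}$ such that $\varepsilon:=|g-\eta|+r|\p g|$ is sufficiently small everywhere. This covers the first example. Estimate \eqref{LE2} follows from the elliptic bound in the proof of Proposition \ref{int} and interior regularity, since $A-\Delta$ can now be absorbed on all of $\mathbb R^3$.

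For \eqref{LE1}, write $\mathcal N=|(\p\phi,r^{-1}\phi)|$. We use the multipliers $(|x|+\lambda)^{-1}(x\cdot\p_x+1)$ of \cite{St}, \cite{MS}, for dyadic $1\le\lambda\le T$. For the flat metric each has a nonnegative bulk term, which is $\gtrsim\lambda^{-1}\mathcal N^2$ on $r\approx\lambda$. The perturbation adds $O(\varepsilon(r+\lambda)^{-1}\mathcal N^2)$, and the boundary terms are bounded by the energy.

Choose $R$ so that $\varepsilon\ll\theta$ for $r\ge R$, and sum with the coefficients $c_\lambda=(\lambda/T)^{2\theta}\min(1,\lambda/R)^{1/4}$. In $r\le T$ the good term has weight $c_r/r\approx_R\rho_T^2$. The error has weight $O(\varepsilon c_r/r)$ for $r\le R$, and $O(\theta^{-1}\varepsilon c_r/r)$ for $r\ge R$. So it is absorbed. The region $r\ge T$ is controlled by the $\p_t$ energy and Hardy's inequality. We obtain
\begin{equation}\tag{A}
\sup_{t\le T}\|\p\phi(t)\|_{L^2_x}^2+\|\rho_T\mathcal N\|^2_{L^2[0,T]}\lesssim_\theta\|\p\phi(0)\|^2_{L^2_x}+\int_0^T\!\!\int|P\phi|\,\mathcal N\,dx\,dt .
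\end{equation}
This gives \eqref{LE1} for $l=0$. The general case follows by commuting with $\p_t$ and using elliptic regularity.

The second example is flat in $r\le\hf t$, so \eqref{LE2} holds. For $\varphi=\Upsilon\phi$ its equation is $\Box_\eta\varphi=U\varphi+\Upsilon^{-1}P\phi$. Here $U$ is supported in $|u|\le1$, and $U$ and all its derivatives are $o(t^{-3/2})$. The trace inequality
\[
\|\varphi\|_{L^2_x(|u|\le1)}\lesssim t^{\hf}\|\p\varphi\|_{L^2_x}
\]
gives $\|\p^{\le l}(U\varphi)\|_{L^2_x}\le o(t^{-1})E(t)$, where $E(t)=\|\p\p^{\le l}\varphi(t)\|_{L^2_x}$. Let $\mathcal R$ be the right side of \eqref{LE1} with $C_T=T$. We have $\rho_t^{-1}\lesssim(t/T)^\theta\rho_T^{-1}$ for $1\le t\le T$. So the flat case of (A) gives
\[
E(t)\lesssim(\langle t\rangle/T)^\theta\mathcal R+\int_0^to(\langle t'\rangle^{-1})E(t')\,dt' .
\]
By Gronwall's inequality $E(t)\lesssim(\langle t\rangle/T)^\theta\mathcal R$. Hence $\|\p^{\le l}(U\varphi)\|_{L^1_tL^2_x[0,T]}\lesssim\mathcal R$, and (A) gives \eqref{LE1} for $\varphi$. The trace inequality also controls the terms $(\p\Upsilon)\varphi$, so \eqref{LE1} holds for $\phi$.

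\begin{thebibliography}{99}
\bibitem{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001).
\bibitem{AAG} Y. Angelopoulos, S. Aretakis, D. Gajic, \emph{A vector field approach to almost-sharp decay for the wave equation on spherically symmetric, stationary spacetimes}, arXiv:1612.01565.
\bibitem{BH} J.-F. Bony, D. H\"afner, \emph{Local energy decay for several evolution equations on asymptotically Euclidean manifolds}, arXiv:1008.2357.
\bibitem{BB} J.-M. Bouclet, N. Burq, \emph{Sharp resolvent and time decay estimates for dispersive equations on asymptotically Euclidean backgrounds}, arXiv:1810.01711.
\bibitem{CS} J. Cruz-Sampedro, E. Skibsted, \emph{Global solutions to the eikonal equation}, arXiv:1102.0649.
\bibitem{H1} P. Hintz, \emph{Linear waves on asymptotically flat spacetimes. I}, arXiv:2302.14647.
\bibitem{H2} P. Hintz, \emph{(Non-)Linear waves on asymptotically flat spacetimes. II: trapping, bound states, nonlinear applications}, arXiv:2606.28008.
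\bibitem{HV} P. Hintz, A. Vasy, \emph{Microlocal analysis near null infinity in asymptotically flat spacetimes}, arXiv:2302.14613.
\bibitem{KSS} M. Keel, H. Smith, C. Sogge, \emph{Almost global existence for some semilinear wave equations}, J. Anal. Math. 87 (2002).
\bibitem{KS} S. Klainerman, T. Sideris, \emph{On almost global existence for nonrelativistic wave equations in 3D}, Comm. Pure Appl. Math. 49 (1996).
\bibitem{LT} S.-Z. Looi, M. Tohaneanu, \emph{Global existence and pointwise decay for nonlinear waves under the null condition}, arXiv:2204.03626.
\bibitem{Luk} J. Luk, \emph{Improved decay for solutions to the linear wave equation on a Schwarzschild black hole}, arXiv:0906.5588.
\bibitem{LO} J. Luk, S.-J. Oh, \emph{Late time tail of waves on dynamic asymptotically flat spacetimes of odd space dimensions}, arXiv:2404.02220.
\bibitem{MS} J. Metcalfe, C. Sogge, \emph{Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods}, SIAM J. Math. Anal. 38 (2006).
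\bibitem{MTT} J. Metcalfe, D. Tataru, M. Tohaneanu, \emph{Price's law on nonstationary spacetimes}, arXiv:1104.5437.
\bibitem{Mor} K. Morgan, \emph{The effect of metric behavior at spatial infinity on pointwise wave decay in the asymptotically flat stationary setting}, arXiv:2006.11324.
\bibitem{Mos} G. Moschidis, \emph{The $r^p$-weighted energy method of Dafermos and Rodnianski in general asymptotically flat spacetimes and applications}, arXiv:1509.08489.
\bibitem{O} J. Oliver, \emph{A vector field method for non-trapping, radiating spacetimes}, arXiv:1410.5154.
\bibitem{OS} J. Oliver, J. Sterbenz, \emph{A vector field method for radiating black hole spacetimes}, Anal. PDE 13 (2020), 29--92; arXiv:1705.10714.
\bibitem{PV} B. Perthame, L. Vega, \emph{Energy concentration and Sommerfeld condition for Helmholtz equation with variable index at infinity}, arXiv:math/0607801.
\bibitem{St} J. Sterbenz, \emph{Angular regularity and Strichartz estimates for the wave equation}, with an appendix by I. Rodnianski, Int. Math. Res. Not. (2005).
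\end{thebibliography}

\end{document}
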